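\documentclass[12pt]{article}
\usepackage[a4paper,width=160mm,top=30mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Rock Extensions from Cones:\\ A Short Proof of the Linear Diameter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, free of metric estimates, of the theorem of Kaibel and Kukharenko on simple extensions of linear diameter. The proof applies to all simple polytopes. The lemma behind it also yields a direct reduction of linear programming to simple polytopes of linear diameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

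The vertices and edges of a polytope form its \emph{graph}, and the largest distance between two vertices in this graph is the \emph{diameter} of the polytope. For a $d$-dimensional polytope with $n$ facets, the Hirsch conjecture predicted a diameter of at most $n-d$. Santos~\cite{santos} refuted it, and to our knowledge no polynomial upper bound has been proved. The quasi-polynomial bound of Kalai and Kleitman~\cite{kalai} has been sharpened by Todd~\cite{todd}, by Sukegawa~\cite{sukegawa}, and recently by Liu, Ge, and Ye~\cite{liu}.

Kaibel and Walter~\cite[Question~8.1]{KW} asked whether every simple polytope at least has a simple \emph{extension} (a polytope projecting onto it) with polynomially bounded diameter and number of facets. Under a non-degeneracy assumption, Kaibel and Kukharenko~\cite{KK} obtained linear bounds by means of \emph{rock extensions}. Their main theorem~\cite[Theorem~2.7]{KK} provides a simple rock extension in which every vertex has a short ascending path to the top, and in which all vertices outside the base lie within a prescribed distance $\epsilon$ of the top. Black and Steiner~\cite{BS} analyzed the same construction in order to find short paths efficiently. We are not aware of another proof of the theorem.

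Our main contribution is a simpler proof (see Theorem~\ref{th:main}). In~\cite{KK} the inequalities are added one at a time, each tangent to a small ball around the top. A trigonometric estimate~\cite[Claim~2.9]{KK} controls how far the new vertices move away from the top, and an argument in two-dimensional faces supplies paths for the new vertices of the base. We keep the idea of adding the inequalities one at a time, but we first send the base to infinity. What remains is a cone that is cut repeatedly by halfspaces containing all earlier vertices. Each new vertex lies on a ray issuing from an old one, and this gives the paths. The number $\epsilon$ plays no role in the induction; it is dealt with by scaling once at the end.

The proof needs non-degeneracy only at the vertices of the polytope itself. Hence every simple $d$-dimensional polytope with $n$ facets has a simple extension with $n+1$ facets and diameter at most $2(n-d)$ (Corollary~\ref{cor:simple}). This answers the question of Kaibel and Walter without further assumptions.

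The tools are classical. Passing from a polytope to the cone over it is the usual homogenization~\cite{ziegler}. Right-hand sides of rapidly increasing magnitude are those of the lexicographic method~\cite{charnes,DOW}. The polyhedra in Lemma~\ref{lem:remote} are dual to \emph{placing triangulations}; see Lee~\cite{lee} and De Loera, Rambau, and Santos~\cite{DRS}. As far as we recall, a linear bound on the dual diameter of such triangulations already goes back to Lee, and we claim no novelty for that bound. Our point is that it becomes the theorem on rock extensions after one change of coordinates.

The second main result of~\cite{KK} reduces linear programming, in strongly polynomial time, to simple polytopes of linear diameter. We derive it from the same lemma (Theorem~\ref{th:lp}). A very recent preprint~\cite{splp} announces a strongly polynomial algorithm for linear programming; we have not checked it and do not use it.

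Section~\ref{sec:rock} contains the complete proof of the main theorem. The later sections are supplements: Section~\ref{sec:rational} gives a closed formula for the extension of a rational polytope, and Section~\ref{sec:alg} treats linear programming. Results of~\cite{KK} are quoted by their numbers in the arXiv version, and none of them is used in our proofs.

\section{Rock extensions}\label{sec:rock}

We write $[m]=\{1,\dots,m\}$ and $P^{\le}(A,b)=\{x\mid Ax\le b\}$. The $i$-th row of $A$ is $A_i$, and $A_I$ consists of the rows indexed by $I$. Inequalities between vectors are meant in every component. The open Euclidean ball in $\R^d$ with radius $\epsilon$ and center $o$ is $B^d_\epsilon(o)$. Throughout, $P=P^{\le}(A,b)\subseteq\R^d$ is a $d$-dimensional polytope (a \emph{$d$-polytope}) with $d\ge1$, and $A$ has no zero row. The graph of an unbounded polyhedron consists of its vertices and bounded edges.

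An inequality is \emph{tight} at a point if it holds there with equality. We use two textbook facts about a polyhedron in $\R^q$ given by a system of inequalities (see~\cite[Chapter~8]{schrijver}).
\begin{itemize}
\item[(F1)] If the inequalities tight at a point $v$ of the polyhedron have rank $r$, then the points of the polyhedron with the same tight inequalities as $v$ form the relative interior of a face of dimension $q-r$. In particular, $v$ is a vertex if and only if it is the only such point.
\item[(F2)] Two vertices with exactly $q$ tight inequalities each are adjacent if and only if they have exactly $q-1$ of them in common.
\end{itemize}

\begin{definition}
A system of linear inequalities in $q$ variables is \textbf{simple} if exactly $q$ of them are tight at each vertex of the polyhedron it defines. It is \textbf{simplex-containing} if some $q+1$ of them define a $q$-simplex.
\end{definition}

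A full-dimensional polytope is simple if and only if it can be described by a simple system, and then its irredundant descriptions are simple. The \emph{non-degenerate} systems of~\cite{KK} are those in which every vertex of the associated hyperplane arrangement, feasible or not, lies on exactly $q$ of the hyperplanes. They are simple in our sense. The following notions are taken from~\cite{KK}.

\begin{definition}
For a vector $a>0$, the $(d+1)$-polytope
\[
Q=\{(x,z)\in\R^{d+1}\mid Ax+az\le b,\ z\ge0\}
\]
is a \textbf{rock extension} of $P$. Its facet $P\times\{0\}$ is the \textbf{base}, and a vertex maximizing $z$ is a \textbf{top vertex}. The extension is \textbf{$\epsilon$-concentrated} around $(o,1)$ if $B^d_\epsilon(o)\subseteq P$, the only top vertex is $(o,1)$, and all non-base vertices lie in $B^{d+1}_\epsilon\big((o,1)\big)$. A path is \textbf{$z$-increasing} if $z$ grows strictly in each of its steps.
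\end{definition}

Since $a>0$, forgetting $z$ projects $Q$ onto $P$. We can now state the main result.

\begin{theorem}\label{th:main}
Let $P$ be a $d$-polytope given by a simple system $Ax\le b$ of $m$ inequalities, and let $\epsilon>0$ and $o$ satisfy $B^d_\epsilon(o)\subseteq P$. Then $P$ has a simple rock extension $Q$ with vertex $(o,1)$ such that all non-base vertices lie in $B^{d+1}_\epsilon\big((o,1)\big)$ and every vertex has a path of length at most $m-d$ to $(o,1)$.

If the system is simplex-containing, then $Q$ and the paths can be chosen so that the paths are $z$-increasing. In particular, $Q$ is then $\epsilon$-concentrated around $(o,1)$.
\end{theorem}

For non-degenerate simplex-containing systems this is exactly~\cite[Theorem~2.7]{KK}. Applying it to an irredundant system and joining two paths at $(o,1)$, we obtain the following.

\begin{corollary}\label{cor:simple}
Every simple $d$-polytope with $n$ facets has a simple $(d+1)$-dimensional extension with $n+1$ facets and diameter at most $2(n-d)$.
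\end{corollary}

This extends~\cite[Corollary~2.8]{KK} to polytopes such as the frustum of a square pyramid, which is simple but has no non-degenerate description. The proof of Theorem~\ref{th:main} rests on one definition and one lemma.

\begin{definition}\label{def:remote}
Let the first $q$ rows of $M\in\R^{m\times q}$ be linearly independent. For $w\in\R^m$ and $q\le k\le m$ put $R_k:=P^{\le}(M_{[k]},w_{[k]})$. The vector $w$ is \textbf{remote} for $M$ if $w_1=\dots=w_q=0$ and, for each $k>q$, all vertices $v$ of $R_{k-1}$ satisfy $M_kv<w_k$.
\end{definition}

Remote vectors exist: choose $w_{q+1},\dots,w_m$ in turn, each large enough. Multiplying $w$ by a positive number scales every $R_k$ by that number, so $w$ stays remote. The first polyhedron $C:=R_q=P^{\le}(M_{[q]},0)$ is a simplicial cone with apex at the origin.

\begin{lemma}\label{lem:remote}
If $w$ is remote for $M$, then the system $My\le w$ is simple, and the origin is a vertex of $P^{\le}(M,w)$. Every vertex $v$ has a path $v=v_0,\dots,v_\ell=0$ of length $\ell\le m-q$ with $v_{j-1}-v_j\in C$ for all $j\in[\ell]$.
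\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
After a translation we have $o=0$, and thus $b>0$. As $P$ is bounded,
\begin{equation}\label{eq:positive}
Ax\le tb\quad\text{and}\quad(x,t)\neq0\qquad\text{imply}\qquad t>0 .
\end{equation}
Indeed, $t\le0$ would give $Ax\le0$, hence $x=0$, and then $t=0$. So the matrix $M:=(A,-b)$ has trivial kernel, and we may assume that its first $q:=d+1$ rows are linearly independent. In the simplex-containing case we put the inequalities of the simplex first. Then~\eqref{eq:positive} holds already for this subsystem, so these rows are independent and $t>0$ on $C\setminus\{0\}$.

Let $w$ be remote for $M$, and consider
\[
R:=\{(x,t)\mid Ax-tb\le w\}\qquad\text{and}\qquad
\varphi(x,t):=\frac{(x,1)}{1+t}\,.
\]
The map $\varphi$ is a bijection from $\{t>-1\}$ to $\{z>0\}$, and it is continuous with $\varphi(0,0)=(0,1)$. Scaling $w$, and with it $R$, by a small positive factor, we may therefore assume that $w<b$ and that $\varphi$ sends the finitely many vertices of $R$ into $B^{d+1}_\epsilon\big((0,1)\big)$. Let $Q$ be the rock extension with $a:=b-w>0$.

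All points of $R$ satisfy $Ax<(1+t)b$, and hence $t>-1$ by~\eqref{eq:positive}. For $(x',z)=\varphi(x,t)$ we have
\[
b-Ax'-az\;=\;z\,\big(w-Ax+tb\big).
\]
Thus $\varphi$ maps $R$ bijectively onto $Q\cap\{z>0\}$ and preserves which of the $m$ inequalities are tight. By (F1), it maps the vertices of $R$ onto the non-base vertices of $Q$. By Lemma~\ref{lem:remote}, each of these has exactly $d+1$ tight inequalities, so by (F2) adjacency is preserved as well. The lemma therefore gives every non-base vertex a path of length at most $m-d-1$ to $(0,1)$. In the simplex-containing case $t$ drops strictly in each step, so $z=1/(1+t)$ grows strictly.

At a base vertex of $Q$, the tight inequalities are $z\ge0$ and exactly $d$ others, because $Ax\le b$ is simple. Hence $Q$ is simple. Finally, a base vertex does not maximize $z$, so it has a neighbor with $z>0$. One $z$-increasing step to that neighbor, followed by the neighbor's path, gives a path of length at most $m-d$.
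\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:remote}]
We prove the statement for $R_k$, with $k$ in place of $m$, by induction on $k$. The only vertex of $R_q=C$ is the origin, so let $k>q$. All vertices of $R_{k-1}$ satisfy the $k$-th inequality strictly, and hence so do all points of its bounded edges. These vertices therefore keep their tight inequalities and their paths in $R_k$.

Let $v$ be any other vertex of $R_k$. Then the $k$-th inequality is tight at $v$, and the earlier inequalities tight at $v$ have rank $q-1$. By (F1), $v$ lies in the relative interior of a one-dimensional face $E$ of $R_{k-1}$. This face is unbounded, because $M_kv=w_k$, and it is not a line, because $E\subseteq C$. So $E$ is a ray issuing from a vertex $u$ of $R_{k-1}$, and its direction $v-u$ lies in $C$.

The earlier inequalities tight at $v$ are tight on all of $E$. They are thus among the $q$ linearly independent ones tight at $u$, so there are exactly $q-1$ of them. Hence exactly $q$ inequalities are tight at $v$, and $v$ is adjacent to $u$ by (F2). The step from $v$ to $u$, followed by the path of $u$, is a path of length at most $k-q$ as required.
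\end{proof}

\section{Rational polytopes and encoding sizes}\label{sec:rational}

For integral data, the powers of a single number form a remote vector.

\begin{lemma}\label{lem:powers}
Let the first $q$ rows of $M\in\Z^{m\times q}$ be linearly independent, let $\mu$ be the largest absolute value of an entry of $M$, and put $N:=3q^2(q\mu)^q$. Then
\[
w:=(0,\dots,0,N^{q+1},\dots,N^m)^T
\]
is remote for $M$, and all vertices $v$ of $P^{\le}(M,w)$ satisfy $\|v\|_2\le N^{m+1}/3$.
\end{lemma}

\begin{proof}
No subdeterminant of $M$ exceeds $\Delta:=(q\mu)^q$ in absolute value. Let $q<k\le m+1$. A vertex of $R_{k-1}$ has the form $v=M_B^{-1}w_B$ with $B\subseteq[k-1]$ and $|\det M_B|\ge1$. By Cramer's rule, the entries of $M_B^{-1}$ and (for $k\le m$) of $M_kM_B^{-1}$ have absolute value at most $\Delta$. For $k\le m$ this gives $M_kv\le q\Delta N^{k-1}<N^k$. For $k=m+1$ it gives $\|v\|_2\le\|v\|_1\le q^2\Delta N^m=N^{m+1}/3$.
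\end{proof}

This yields the rational version~\cite[Theorem~4.1]{KK} of the main theorem, with a closed formula for the coefficients.

\begin{theorem}\label{th:rational}
If $A$, $b$, $o$, and $\epsilon$ in Theorem~\ref{th:main} are rational, then $a$ can be chosen rational, with encoding size polynomially bounded in that of these data. It can be computed in strongly polynomial time, provided that for the second part of the theorem the inequalities of the simplex are specified.
\end{theorem}

\begin{proof}
Translate $o$ to the origin and scale the rows of $(A,b)$ to integrality. Order them as in the proof of Theorem~\ref{th:main}, using Gaussian elimination, which is strongly polynomial~\cite{edmonds}. With $N$ as in Lemma~\ref{lem:powers} for $M=(A,-b)$, and with $\delta:=\min\{\epsilon,1\}$, put
\[
a_k:=b_k\quad(k\le d+1),\qquad\qquad a_k:=b_k-\delta N^{k-m-1}\quad(k>d+1).
\]
By the lemma, $w=b-a$ is remote, and each vertex $(x,t)$ of $R$ has norm at most $\delta/3$. Hence
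\[
\|\varphi(x,t)-(0,1)\|_2=\frac{\|(x,t)\|_2}{1+t}\le\frac{\delta}{2}<\epsilon .
\]
Moreover, $w_k<1\le b_k$ for all $k$. These are the only properties of $w$ used in the proof of Theorem~\ref{th:main}. The claims on size and running time follow from the formula.
\end{proof}

As in~\cite[Theorem~5.1]{KK}, it suffices to know a vertex $v$ of $P$ instead of $o$ and $\epsilon$. If $U$ indexes the inequalities tight at $v$ and $\one$ is the all-ones vector, then the ray from $v$ in direction $-A_U^{-1}\one$ meets $P$ in a segment whose midpoint $o$ is interior to $P$. One may then take $\epsilon=\min_i\,(b_i-A_io)/\|A_i\|_1$.

\section{Algorithmic aspects}\label{sec:alg}

The reduction of linear programming can be based on Lemma~\ref{lem:remote} directly. By Farkas' lemma, solvability of a linear system is a question about a cone. We may therefore choose the right-hand sides freely, and we choose them remote.

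\begin{theorem}\label{th:lp}
Rational linear programming reduces in strongly polynomial time to finding optimal solutions of two programs of the form $\max\{\bar cy\mid y\in T\}$ with the following properties. The set $T\subseteq\R^q$ is a simple $q$-polytope given by $m$ integral inequalities, the origin is a vertex of $T$, and every vertex is reached from the origin by a path of length at most $m-q$ along which $\bar cy$ grows strictly. In particular, $T$ has diameter at most $2(m-q)$.
\end{theorem}

\begin{proof}
By duality, a linear program is settled by solving two linear systems or recognizing them as unsolvable. The first consists of its constraints. The second consists of the primal and dual constraints together with the equality of the two objective values. After splitting variables and clearing denominators, each system asks for a row vector $\lambda$ with
\begin{equation}\label{eq:system}
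\lambda G\ge c,\qquad\lambda\ge0,
\end{equation}
where $G\in\Z^{p\times q}$ and $c\in\Z^{1\times q}$.

Let $M$ consist of the rows of the negative $q\times q$ identity matrix, the rows of $G$, and the row $\one^T$, in this order, so that $m=q+p+1$. Take $w$ from Lemma~\ref{lem:powers} and put $T:=P^{\le}(M,w)$. Here $C=\R^q_{\ge0}$. The set $T$ is bounded by its last inequality, and it is full-dimensional because $w_k>0$ for $k>q$. Put $K:=1+\max_j|c_j|$ and $\bar c:=c+K\one^T>0$. Lemma~\ref{lem:remote}, with its paths reversed, shows that $T$ and $\bar c$ have the stated properties.

Let $y^\star$ maximize $\bar cy$ over $T$. By duality there are multipliers $\sigma,\lambda,\kappa\ge0$ for the three groups of inequalities such that
\begin{equation}\label{eq:dual}
-\sigma+\lambda G+\kappa\one^T=c+K\one^T ,
\end{equation}
and such that each inequality with a positive multiplier is tight at all optimal solutions. The inequalities tight at $y^\star$ are among those tight at some vertex, so they are linearly independent. Hence Gaussian elimination finds the multipliers.

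If $\kappa\le K$, then $\lambda$ solves~\eqref{eq:system}. Suppose that $\kappa>K$, and let $v$ be an optimal vertex. The last inequality is tight at $v$, so by the proof of Lemma~\ref{lem:remote}, $v$ lies in the relative interior of an unbounded edge of $R_{m-1}$. Its direction $r\neq0$ satisfies $r\ge0$ and $Gr\le0$. All other inequalities tight at $v$ are tight along this edge, so $\sigma r=0$ and $\lambda Gr=0$. Now~\eqref{eq:dual} yields $cr=(\kappa-K)\one^Tr>0$. A solution $\lambda'$ of~\eqref{eq:system} would give $0\ge\lambda'Gr\ge cr>0$, so there is none.
\end{proof}

The use of a large constant to make the paths monotone has its counterpart in~\cite[Section~6]{KK}. Starting the simplex algorithm at the origin of $T$, we recover~\cite[Theorems~5.8 and~6.2]{KK}.

\begin{corollary}
Each of the following yields a strongly polynomial algorithm for rational linear programming:
\begin{enumerate}
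\item a strongly polynomial algorithm for linear programs over simple polytopes whose diameter is at most twice the number of inequalities;
\item a pivot rule with strongly polynomial steps whose number, on simple polytopes, is bounded by a polynomial in the number of inequalities and the diameter;
\item such a pivot rule with the diameter replaced by the length of a shortest monotone path from the starting vertex to an optimal one.
\end{enumerate}
\end{corollary}

\section*{Discussion}

The hypothesis of Corollary~\ref{cor:simple} cannot be weakened for rock extensions, since the base of a simple rock extension is a facet of a simple polytope and hence simple. We have not revisited the logarithmic bounds in dimensions two and three from~\cite[Section~3]{KK}.

The factor $2$ in Corollary~\ref{cor:simple} comes from routing every path through $(o,1)$. We do not know whether the inequalities can always be ordered so that the extension has diameter at most $n-d$, which is the Hirsch bound for a $(d+1)$-polytope with $n+1$ facets.

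\begin{thebibliography}{99}

\bibitem{BS} A.~E. Black and R.~Steiner, \emph{Finding short paths on simple polytopes}, arXiv:2603.05482, 2026.

\bibitem{charnes} A.~Charnes, \emph{Optimality and degeneracy in linear programming}, Econometrica, 20 (1952), pp.~160--170.

\bibitem{DOW} G.~B. Dantzig, A.~Orden, and P.~Wolfe, \emph{The generalized simplex method for minimizing a linear form under linear inequality restraints}, Pacific J. Math., 5 (1955), pp.~183--195.

\bibitem{DRS} J.~A. De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{edmonds} J.~Edmonds, \emph{Systems of distinct representatives and linear algebra}, J. Res. Nat. Bur. Standards Sect. B, 71B (1967), pp.~241--245.

\bibitem{KK} V.~Kaibel and K.~Kukharenko, \emph{Rock extensions with linear diameters}, SIAM J. Discrete Math., 38 (2024), doi:10.1137/23M1585878; arXiv:2307.05246.

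\bibitem{KW} V.~Kaibel and M.~Walter, \emph{Simple extensions of polytopes}, Math. Program., 154 (2015), pp.~381--406; arXiv:1311.3470.

\bibitem{kalai} G.~Kalai and D.~J. Kleitman, \emph{A quasi-polynomial bound for the diameter of graphs of polyhedra}, Bull. Amer. Math. Soc., 26 (1992), pp.~315--316.

\bibitem{lee} C.~W. Lee, \emph{Regular triangulations of convex polytopes}, in Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift, Amer. Math. Soc., 1991, pp.~443--456.

\bibitem{liu} T.~Liu, D.~Ge, and Y.~Ye, \emph{A curved-path refinement of the Kalai--Kleitman diameter bound}, arXiv:2609.33434, 2026.

\bibitem{santos} F.~Santos, \emph{A counterexample to the Hirsch conjecture}, Ann. of Math., 176 (2012), pp.~383--412.

\bibitem{schrijver} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{splp} \emph{Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations}, preprint, arXiv:2612.15390, 2026.

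\bibitem{sukegawa} N.~Sukegawa, \emph{An asymptotically improved upper bound on the diameter of polyhedra}, Discrete Comput. Geom., 62 (2019), pp.~690--699.

\bibitem{todd} M.~J. Todd, \emph{An improved Kalai--Kleitman bound for the diameter of a polyhedron}, SIAM J. Discrete Math., 28 (2014), pp.~1944--1947.

\bibitem{ziegler} G.~M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}
\end{document}
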